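\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rb}{\bar{R}_\delta}
\newcommand{\Rbb}{\bar{\bar{R}}_\delta}
\newcommand{\wbb}{\bar{\bar{w}}_\delta}
\newcommand{\Ld}{\mathcal{L}_\delta}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sg}{*_\Gamma}
\newcommand{\rin}{r_{\mathrm{in}}}
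\newcommand{\rbd}{r_{\mathrm{bd}}}
\newcommand{\te}{\tilde{e}}
\newcommand{\trip}[1]{|\!|\!|#1|\!|\!|}

\title{Sharp rates and high order variants of a nonlocal diffusion model with Dirichlet boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the convergence rates of the nonlocal model of Wang and Shi for the Poisson equation with Dirichlet boundary condition, in which the normal derivative is an additional unknown. The known orders in the horizon $\delta$ are $1$ in $H^1$ and $1/2$ for the normal derivative. Under the same hypotheses, we prove order $3/2$ in $H^1$, order $1$ for the normal derivative and order $2$ in $L^2$, with matching lower bounds. The eigenvalues converge with order $2$. For an $H^3$ solution, second order in $H^1$ holds if and only if its second normal derivative vanishes on the boundary. We remove this obstruction in two ways. A correction with bounded kernels gives second order in $H^1$, and a family of models with weakly singular coupling kernels gives any prescribed order. All these models are symmetric and coercive, and none takes normals, curvatures or the distance to the boundary as input.
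\end{abstract}

\section{Introduction}

Nonlocal diffusion models replace the Laplacian by an integral operator whose range is proportional to a small parameter $\delta$, the horizon. They are used in peridynamics, in meshless methods and in computations on point clouds \cite{Du,DGLZ,LSS}. Away from the boundary, the standard operator is consistent to second order. It is hard to keep this accuracy under a Dirichlet condition, because the interactions cut off by the boundary depend on the normal derivative, which is not part of the data.

Several second order treatments are known. Lee and Du \cite{LD} extrapolate the boundary data by a nonlocal gradient, with an analysis in one dimension. Zhang and Shi \cite{ZS} obtain $O(\delta^2)$ in $H^1$ and $O(\delta^{3/2})$ for the normal derivative. Their result holds on manifolds, for a source term in $H^2$, and their model contains the normal and the curvature of the boundary. Meng and Shi \cite{MS} use a penalty built from the distance to the boundary, and obtain $O(\delta^2)$ in the maximum norm for $C^4$ solutions. Most recently, Han, Scott and Tian \cite{HST} proved rates under Sobolev regularity. For $H^3$ solutions and a constant horizon, they obtain $O(\delta^{3/2})$ in the energy norm and $O(\delta^2)$ in $L^2$, provided that the exterior data match the normal derivative of the solution. For a horizon that shrinks to zero at the boundary, they obtain second order in the energy norm. None of these rates exceeds two.

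In this paper, we start from the model of Wang and Shi \cite{WS}, which needs only integrals over the domain $\Omega$ and over its boundary $\Gamma$. As in their analysis, the local problem is
\begin{equation}\label{eq:poisson}
-\Delta u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma .
\end{equation}
Let $v=\partial u/\partial\n$ be the outer normal derivative. For a kernel $K$ on $\R^n$ we write
\[
(K*p)(\x)=\int_\Omega K(\x-\y)p(\y)\dd\y,\qquad
(K\sg q)(\x)=\int_\Gamma K(\x-\y)q(\y)\dd S_\y .
\]
The model comes from the point integral method \cite{LSS,SS} and reads
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
\Ld u_\delta-2\Rb\sg v_\delta&=\Rb*f&&\text{in }\Omega,\\
-\delta^{-2}\Rb*u_\delta-2\wbb v_\delta&=\Rbb*f&&\text{on }\Gamma .
\end{aligned}\right.
\end{equation}
The radial kernels $R_\delta,\Rb,\Rbb$ are specified in Section \ref{sec:prelim}, and
\[
\Ld p=\delta^{-2}(w_\delta p-R_\delta*p),\qquad w_\delta=R_\delta*1,\qquad \bar w_\delta=\Rb*1,\qquad \wbb=\Rbb\sg1 .
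\]
For $f\in H^1(\Omega)$, the main theorem of \cite{WS} bounds $u-u_\delta$ by $O(\delta)$ in $H^1(\Omega)$ and $v-v_\delta$ by $O(\delta^{1/2})$ in $L^2(\Gamma)$. That paper leaves a second order model to future work.

Our first contribution is that the true rates of \eqref{eq:model} are $\delta^{3/2}$ and $\delta$, and that the rate in $L^2(\Omega)$ is $\delta^2$. The leading truncation error lies in a boundary layer of width $2\delta$. Functions of bounded nonlocal energy are small in this layer, and this yields the extra half order. We also prove two-sided bounds, which show that the only obstruction to second order in $H^1$ is
\begin{equation}\label{eq:unn}
\frac{\partial^2u}{\partial\n^2}=-f-\kappa v\quad\text{on }\Gamma ,
\end{equation}
where $\kappa=\operatorname{div}_\Gamma\n$ is the sum of the principal curvatures.

Our second contribution is to remove the obstruction without geometric input. One way is to change the first equation:
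\begin{equation}\label{eq:model2}
\left\{\begin{aligned}
\Ld u_\delta+V_\delta u_\delta-2\Rb\sg v_\delta&=(\Rb+J_\delta)*f&&\text{in }\Omega,\\
-\delta^{-2}\Rb*u_\delta-2\wbb v_\delta&=\Rbb*f&&\text{on }\Gamma .
\end{aligned}\right.
\end{equation}
Here, with $\sigma$ the kernel profile defined in \eqref{eq:sigma},
\[
J_\delta(\z)=n\Rb(\z)-\frac{|\z|^2}{2\delta^2}R_\delta(\z),\qquad
V_\delta=\Rb\sg\kappa_\delta,\qquad \kappa_\delta=\frac{1/2-w_\delta}{\delta\,\sigma(0)} .
\]
The idea of cancelling the layer error through \eqref{eq:unn} is due to Zhang and Shi \cite{ZS}, and the recovery of curvature from local volumes is classical \cite{HT}. Model \eqref{eq:model2} attains the rates of \cite{ZS} for $f\in H^1$ instead of $H^2$.

To go beyond second order, we keep the diffusion kernel $R_\delta$ and replace $\Rb,\Rbb$ by compactly supported radial potentials $\Phi_\delta,\Psi_\delta$. For an integer $k\ge1$ the model is
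\begin{equation}\label{eq:modelk}
\left\{\begin{aligned}
\delta^{-2}(u_\delta-R_\delta*u_\delta)-\Phi_\delta\sg v_\delta&=\Phi_\delta*f&&\text{in }\Omega,\\
v_\delta+Q_k\,\omega_\delta^{-1}\big(\delta^{-2}\Phi_\delta*u_\delta+\Psi_\delta*f\big)&=0&&\text{on }\Gamma ,
\end{aligned}\right.
\end{equation}
where
\[
\omega_\delta=\Psi_\delta\sg1,\qquad A_\delta q=q-\omega_\delta^{-1}\Psi_\delta\sg q,\qquad Q_k=I+A_\delta+\dots+A_\delta^{k-1}.
\]
For smooth data it has order $2k+\frac12$ in $H^1$ and order $2k$ for the normal derivative. When $k=1$, it has the same structure as \eqref{eq:model}, and the orders are already $5/2$ and $2$. The price is that $\Phi_\delta$ and $\Psi_\delta$ have the integrable singularity of the Newtonian kernel. The first equation is a Green formula with a localized parametrix, of the kind used by Chkadua, Mikhailov and Natroshvili \cite{CMN}. The second potential $\Psi_\delta$ and the truncated Neumann series $Q_k$ make the system symmetric, uniformly stable and explicit in $v_\delta$.

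Section \ref{sec:prelim} contains the assumptions and basic estimates, and Section \ref{sec:main} states four theorems. They are proved in Sections \ref{sec:conv}--\ref{sec:high}. Section \ref{sec:spectra} treats the eigenvalue problem, and Section \ref{sec:concl} concludes. Technical proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

Our standing assumptions are those of \cite{WS}.

\begin{assumption}[Domain]
$\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set with $C^2$ boundary $\Gamma$.
\end{assumption}

\begin{assumption}[Kernel]
The function $R\ge0$ is of class $C^1$ on $[0,1]$, vanishes on $(1,\infty)$, and satisfies $R\ge\gamma_0>0$ on $[0,\frac12]$. A jump at $1$ is allowed.
\end{assumption}

Put $\bar R(t)=\int_t^\infty R$ and $\bar{\bar R}(t)=\int_t^\infty\bar R$. For $\tilde R\in\{R,\bar R,\bar{\bar R}\}$ let $\tilde R_\delta(\z)=\alpha_n\delta^{-n}\tilde R(|\z|^2/4\delta^2)$, where $\alpha_n$ is chosen so that $\int_{\R^n}R_\delta=1$. Then
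\begin{equation}\label{eq:grad}
\nabla\Rb(\z)=-\frac{\z}{2\delta^2}R_\delta(\z),\qquad \nabla\Rbb(\z)=-\frac{\z}{2\delta^2}\Rb(\z).
\end{equation}
The profile
\begin{equation}\label{eq:sigma}
\sigma(\tau)=\int_{\R^{n-1}}\bar R_1(\z',\tau)\dd\z'
\end{equation}
is nonnegative and Lipschitz. It is positive on $[0,1]$ and zero for $\tau\ge2$.

Throughout, $0<\delta\le\delta_0$. The positive constants $\delta_0,c,C$ depend only on $\Omega$, $R$ and the indices in the statement at hand. We write $\|\cdot\|_D$ for the norm of $L^2(D)$ and $\langle\cdot,\cdot\rangle_D$ for its inner product, and we omit $D$ when $D=\Omega$. The norm of $H^s(\Omega)$ is $\|\cdot\|_s$, and
\[
\trip{p}_D=\|p\|_D+\delta\|\nabla p\|_D .
\]
By elliptic regularity \cite{GT,LM}, $\|u\|_2\le C\|f\|$. If $\Gamma$ is $C^3$, then $\|u\|_3\le C\|f\|_1$. If $\Gamma$ is $C^\infty$, then $\|v\|_{H^{s+1/2}(\Gamma)}\le C\|f\|_s$ for all $s\ge0$.

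\subsection{Basic estimates}

The assumptions give $c\le w_\delta,\bar w_\delta\le C$ on $\overline\Omega$ and $c\le\delta\wbb\le C$ on $\Gamma$. Each of the kernels $K=R_\delta,\Rb,\Rbb,\delta\nabla\Rb$ satisfies $\int_{\R^n}|K|\le C$ and $\sup|K|\sg1\le C/\delta$. The Schur test therefore gives
\begin{equation}\label{eq:schur}
\|K*p\|+\delta^{1/2}\|K*p\|_\Gamma\le C\|p\|,\qquad
\delta^{1/2}\|K\sg q\|+\delta\|K\sg q\|_\Gamma\le C\|q\|_\Gamma .
\end{equation}
For $K=R_\delta,\Rb,J_\delta$, the gradient $\nabla K$ is a measure of total variation at most $C/\delta$. Hence
\begin{equation}\label{eq:bv}
\trip{K*p}\le C\|p\|,\qquad |\nabla w_\delta|+|\nabla\bar w_\delta|\le C/\delta .
\end{equation}

Let $d$ be the distance to $\Gamma$, let $\pi$ be the nearest point projection onto $\Gamma$, and put $\Omega_t=\{\x\in\Omega:d(\x)<t\}$. For small $t$, the coordinates $(\pi,d)$ on $\Omega_t$ have Jacobian $1+O(t)$. Integration along normals gives, for $p\in H^1(\Omega)$,
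\begin{equation}\label{eq:strip}
\begin{gathered}
\|p-p\circ\pi\|_{\Omega_t}\le Ct\|\nabla p\|_{\Omega_t},\qquad \|p\circ\pi\|_{\Omega_t}\le Ct^{1/2}\|p\|_\Gamma,\\
\|p\|_\Gamma^2+t^{-1}\|p\|_{\Omega_t}^2\le C\|p\|\,\|p\|_1 .
\end{gathered}
\end{equation}
Many of our estimates are proved on patches of size $\delta$ and then summed.

\begin{proposition}\label{prop:patch}
There are sets $O_i$ covering $\overline\Omega$ and Lipschitz domains $D_i\subset\Omega$ with the following properties. The $D_i$ have uniformly bounded overlap, diameter at most $C\delta$ and volume at least $c\delta^n$. Every point of $\overline\Omega$ within distance $2\delta$ of $O_i$ lies in $\overline{D_i}$. If $O_i$ meets $\overline{\Omega_{2\delta}}$, then $D_i\subset\Omega_{7\delta}$. Moreover:
\begin{enumerate}
\item[(a)] $\delta^{1/2}\|p\|_{\partial D_i}\le C\trip{p}_{D_i}$ for $p\in H^1(D_i)$.
\item[(b)] For $l\in\{1,2,3\}$ and $p\in H^l(D_i)$, there is a polynomial $P$ of degree less than $l$ with $\|\nabla^j(p-P)\|_{D_i}\le C\delta^{l-j}\|\nabla^lp\|_{D_i}$ for $0\le j\le l$.
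\item[(c)] For $p\in L^2(D_i)$, there is a constant $c_i$ with
\[
\|p-c_i\|_{D_i}^2\le C\int_{D_i}\int_{D_i}R_\delta(\x-\y)(p(\x)-p(\y))^2\dd\x\dd\y .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix \ref{app:patch}.
\end{proof}

Define
\[
\E(p)=\langle\Ld p,p\rangle=\frac1{2\delta^2}\int_\Omega\int_\Omega R_\delta(\x-\y)(p(\x)-p(\y))^2\dd\x\dd\y,
\qquad
\|p\|_B^2=\E(p)+\int_\Gamma\frac{(\Rb*p)^2}{\delta^2\wbb}\dd S .
\]
The quadratic form $\|\cdot\|_B^2$ results from eliminating $v_\delta$ in \eqref{eq:model}. Part (b) of the next lemma and the bound for $\|p\|$ in (c) go back to \cite{SS,WS}. By the Lax--Milgram theorem, the latter bound makes \eqref{eq:model} uniquely solvable in $L^2(\Omega)\times L^2(\Gamma)$. The bound on the layer in (c) is what improves the rates.

\begin{lemma}\label{lem:energy}
Let $p\in L^2(\Omega)$.
\begin{enumerate}
\item[(a)] If $p\in H^1(\Omega)$, then $\E(p)\le C\|\nabla p\|^2$.
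\item[(b)] If $p^\sharp$ is $w_\delta^{-1}R_\delta*p$ or $\bar w_\delta^{-1}\Rb*p$, then $\|\nabla p^\sharp\|+\delta^{-1}\|p-p^\sharp\|\le C\E(p)^{1/2}$.
\item[(c)] $\|p\|+\delta^{-1}\|p\|_{\Omega_{2\delta}}+\delta^{-1/2}\|\Rb*p\|_\Gamma\le C\|p\|_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any constant $c_i$, the part of $\E(p)$ with $\x\in O_i$ is at most $C\delta^{-2}\|p-c_i\|_{D_i}^2$. So (a) follows from Proposition \ref{prop:patch}(b).

The functions $\nabla p^\sharp$ and $p-p^\sharp$ do not change when a constant is subtracted from $p$. On $O_i$ they depend only on $p|_{D_i}$. By \eqref{eq:bv},
\[
\|\nabla p^\sharp\|_{O_i}+\delta^{-1}\|p-p^\sharp\|_{O_i}\le C\delta^{-1}\|p-c_i\|_{D_i}.
\]
Squaring, summing and using Proposition \ref{prop:patch}(c) gives (b).

The third term in (c) is bounded by the definition of $\|p\|_B$. Thus $p^\sharp=\bar w_\delta^{-1}\Rb*p$ satisfies $\|\nabla p^\sharp\|+\delta^{-1/2}\|p^\sharp\|_\Gamma\le C\|p\|_B$. Friedrichs' inequality gives $\|p^\sharp\|\le C\|p\|_B$, and \eqref{eq:strip} gives $\|p^\sharp\|_{\Omega_{2\delta}}\le C\delta\|p\|_B$. By (b), both bounds pass to $p$.
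\end{proof}

\subsection{Two potentials}

For a radial integrable $K\ge0$ supported in $\{|\z|\le2\}$, set
\[
(\mathcal IK)(\z)=\int_{|\z|}^\infty\frac{1}{|\mathbb S^{n-1}|\,t^{n-1}}\int_{|\y|>t}K(\y)\dd\y\dd t .
\]
This function is radial, nonnegative and supported in the same ball. It satisfies $-\Delta\mathcal IK=(\int K)\mathsf D-K$, where $\mathsf D$ is the Dirac mass at the origin. Define
\[
\Phi_1=\mathcal IR_1,\qquad\Psi_1=\mathcal I\Phi_1,\qquad m=\int_{\R^n}\Phi_1,\qquad Z_1=\Phi_1-\bar R_1,
\]
and rescale each kernel by $K_\delta(\z)=\delta^{-n}K_1(\z/\delta)$. Then
\begin{equation}\label{eq:pot}
-\delta^2\Delta\Phi_\delta=\mathsf D-R_\delta,\qquad-\delta^2\Delta\Psi_\delta=m\mathsf D-\Phi_\delta .
\end{equation}
Both $\Phi_1$ and $\Psi_1$ are at least $c$ on the unit ball. On their support they are at most $C|\z|^{2-n}$, or $C\log(4/|\z|)$ if $n=2$. Hence \eqref{eq:schur} also holds for $\Phi_\delta,\Psi_\delta,Z_\delta$, and $c\le\delta\omega_\delta\le C$ on $\Gamma$.

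We write $\hat p(\xi)=\int e^{-i\x\cdot\xi}p(\x)\dd\x$, extending functions on $\Omega$ by zero. Put
\[
\E_0(p)=\delta^{-2}\langle p-R_\delta*p,p\rangle=\E(p)+\delta^{-2}\int_\Omega(1-w_\delta)p^2\dd\x .
\]

\begin{lemma}\label{lem:fourier}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\E_0(p)$ is comparable to $\int\min(|\xi|,\delta^{-1})^2|\hat p|^2\dd\xi$, and
\[
\|p\|+\|R_\delta*p\|_1\le C\E_0(p)^{1/2}\le C\|p\|_B .
\]
\item[(b)] $0<\hat\Phi_1,\hat\Psi_1\le C(1+|\xi|^2)^{-1}$.
\item[(c)] $|\hat Z_1|\le C\min(|\xi|^2,|\xi|^{-1})$, and $\hat Z_1=m'|\xi|^2+O(|\xi|^4)$ with $m'>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:pot} and \eqref{eq:grad},
\[
\hat\Phi_1=\frac{1-\hat R_1}{|\xi|^2},\qquad\hat\Psi_1=\frac{m-\hat\Phi_1}{|\xi|^2},\qquad\widehat{\bar R_1}=-\frac{\xi\cdot\nabla\hat R_1}{2|\xi|^2}.
\]
Since $R_1,\Phi_1\ge0$, the first two numerators are positive for $\xi\ne0$. They are also bounded, which proves (b). Expanding the cosine gives $\hat R_1=1-m|\xi|^2+m'|\xi|^4+O(|\xi|^6)$, with $m'=\frac1{24}\int z_1^4R_1>0$. This expansion and the boundedness of $\nabla\hat R_1$ prove (c).

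We have $|\hat R_1|\le C\min(1,|\xi|^{-1})$, because $R_1$ has bounded variation. It follows that $1-\hat R_1$ is comparable to $\min(|\xi|^2,1)$. Plancherel's theorem gives the first claim of (a), and also
\[
\|\nabla(R_\delta*p)\|_{\R^n}+\delta^{-1}\|p-R_\delta*p\|_{\R^n}\le C\E_0(p)^{1/2}.
\]
The function $R_\delta*p$ is supported in a fixed ball, so Poincar\'e's inequality applies to it. The last inequality in (a) follows from Lemma \ref{lem:energy}(c), since $w_\delta=1$ outside $\Omega_{2\delta}$.
\end{proof}

By (b), convolution with $\Phi_\delta$ or $\Psi_\delta$ maps $H^{-1}(\R^n)$ to $H^1(\R^n)$. So the potentials of $p\in L^2(\Omega)$ and $q\in L^2(\Gamma)$ have traces on $\Gamma$. These traces are given by the defining integrals. This is clear for continuous densities, whose potentials are continuous, and it follows in general from \eqref{eq:schur}.

The zero extension of the solution of \eqref{eq:poisson} satisfies $-\Delta u=f1_\Omega+v\dd S$ in $\R^n$. Convolving with $\Phi_\delta$ and $\Psi_\delta$, and using $u=0$ on $\Gamma$, we obtain the exact identities
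\begin{equation}\label{eq:exact}
\left\{\begin{aligned}
\delta^{-2}(u-R_\delta*u)-\Phi_\delta\sg v&=\Phi_\delta*f&&\text{in }\Omega,\\
-\delta^{-2}\Phi_\delta*u-\Psi_\delta\sg v&=\Psi_\delta*f&&\text{on }\Gamma .
\end{aligned}\right.
\end{equation}

\section{Main Results}\label{sec:main}

The first two theorems concern the unmodified model.

\begin{theorem}[Convergence]\label{thm:conv}
Let $0\le s\le1$, $s\ne\frac12$, and $\theta=\min(s,\frac12)$. For $f\in H^s(\Omega)$, the solution of \eqref{eq:model} satisfies
\[
\|u-u_\delta\|_1+\delta^{1/2}\|v-v_\delta\|_\Gamma+\delta^{-1/2}\|u-u_\delta\|\le C\delta^{1+\theta}\|f\|_s .
\]
In particular, for $f\in H^1(\Omega)$,
\[
\|u-u_\delta\|_1\le C\delta^{3/2}\|f\|_1,\qquad\|v-v_\delta\|_\Gamma\le C\delta\|f\|_1,\qquad\|u-u_\delta\|\le C\delta^2\|f\|_1 .
\]
The same estimates hold if $\Rbb*f$ is replaced by $0$ in \eqref{eq:model}.
\end{theorem}

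The case $s=0$ shows that the rates of \cite{WS} hold already for $f\in L^2(\Omega)$.

\begin{theorem}[Sharpness]\label{thm:sharp}
Suppose that $u\in H^3(\Omega)$, and let $(u_\delta,v_\delta)$ solve \eqref{eq:model}. Let $X$ be either $\|u-u_\delta\|_1$ or $\delta^{1/2}\|v-v_\delta\|_\Gamma$. Then
\[
c\,\delta^{3/2}\Big\|\frac{\partial^2u}{\partial\n^2}\Big\|_\Gamma-C\delta^2\|u\|_3\ \le\ X\ \le\ C\delta^{3/2}\Big\|\frac{\partial^2u}{\partial\n^2}\Big\|_\Gamma+C\delta^2\|u\|_3 .
\]
If $f$ is not harmonic, then also $\liminf_{\delta\to0}\delta^{-2}\|u-u_\delta\|>0$.
\end{theorem}

For example, $u=(1-|\x|^2)^2$ on the unit ball has exactly the orders $3/2$, $1$ and $2$, whatever the kernel.

\begin{remark}
Let $\Gamma$ be $C^3$. The rates for $X$ in Theorem \ref{thm:conv} are then optimal for $s<\frac12$ as well. Take $u=\ell^2\chi(d/\ell)$, where $\chi$ is smooth, compactly supported and equal to $t^2$ near $0$. Then $\partial^2u/\partial\n^2=2$, $\|u\|_3\le C\ell^{-1/2}$ and $\|f\|_s\le C\ell^{1/2-s}$. If $\ell$ is a large fixed multiple of $\delta$, Theorem \ref{thm:sharp} gives $X\ge c\delta^{1+s}\|f\|_s$.

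The exponent $s=\frac12$ must be excluded. Otherwise Theorem \ref{thm:sharp} and \eqref{eq:unn} would give $\|f\|_\Gamma\le C\|f\|_{1/2}$ for all $f\in H^1(\Omega)$. This is false, because $C_c^\infty(\Omega)$ is dense in $H^{1/2}(\Omega)$.
\end{remark}

\begin{theorem}[Second order]\label{thm:second}
Let $\Gamma$ be $C^3$. Eliminating $v_\delta$ in \eqref{eq:model2} gives a symmetric bilinear form that is coercive on $L^2(\Omega)$, uniformly in $\delta$. For $f\in H^1(\Omega)$, the unique solution in $L^2(\Omega)\times L^2(\Gamma)$ satisfies
\[
\|u-u_\delta\|_1+\delta^{1/2}\|v-v_\delta\|_\Gamma\le C\delta^2\|f\|_1 .
\]
\end{theorem}

\begin{theorem}[Arbitrary order]\label{thm:high}
Let $k\ge1$. Eliminating $v_\delta$ in \eqref{eq:modelk} gives a symmetric bilinear form that is coercive on $L^2(\Omega)$, uniformly in $\delta$. For $f\in L^2(\Omega)$, the unique solution in $L^2(\Omega)\times L^2(\Gamma)$ satisfies $\|u_\delta\|_1+\|v_\delta\|_\Gamma\le C\|f\|$. If $\Gamma$ is $C^\infty$ and $f\in H^s(\Omega)$ with $0\le s\le2k-\frac12$, then
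\[
\|u-u_\delta\|_1+\delta^{1/2}\|v-v_\delta\|_\Gamma\le C\delta^{1+s}\|f\|_s .
\]
\end{theorem}

The upper bounds combine stability with an analysis of the truncation error, and the $L^2$ bound follows by duality. For the lower bounds we test the error equation with functions concentrated near $\Gamma$. In each proof we write $e=u-u_\delta$ and $\te=v-v_\delta$.

\section{Convergence (Theorem \ref{thm:conv})}\label{sec:conv}

\subsection{Stability}

Consider the system
\begin{equation}\label{eq:err}
\Ld e-2\Rb\sg\te=r\ \text{ in }\Omega,\qquad-\delta^{-2}\Rb*e-2\wbb\te=\rho\ \text{ on }\Gamma .
\end{equation}

\begin{proposition}[Stability]\label{prop:stab}
Let $Y_1$ be an integrable kernel supported in $\{|\z|\le2\}$, with $|\hat Y_1|\le C\min(|\xi|^2,|\xi|^{-1})$. Let $f\in H^s(\Omega)$ with $0\le s\le1$, let $\rho\in L^2(\Gamma)$, and let $r\in H^1(\Omega)$ be equal to $Y_\delta*f$ in $\Omega\setminus\Omega_{2\delta}$. Put
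\[
\eta=\trip{r}_{\Omega_{2\delta}}+\delta^{1/2}\|\rho\|_\Gamma+\delta^s\|f\|_s .
\]
Then, for all $p\in L^2(\Omega)$,
\begin{equation}\label{eq:weak}
\trip{r}_{\Omega\setminus\Omega_{2\delta}}\le C\delta^s\|f\|_s,\qquad|\langle r,p\rangle|\le C\delta\eta\|p\|_B .
\end{equation}
The solution of \eqref{eq:err} satisfies $\|e\|_B+\|e\|_1+\delta^{1/2}\|\te\|_\Gamma\le C\delta\eta$.
\end{proposition}

\begin{proof}
Extend $f$ boundedly to $H^s(\R^n)$, and let $r_0$ be the convolution of this extension with $Y_\delta$ over $\R^n$. We have
\[
(1+\delta|\xi|)\,|\hat Y_1(\delta\xi)|\le C(\delta|\xi|)^s\min(\delta|\xi|,1).
\]
Plancherel's theorem and Lemma \ref{lem:fourier}(a) give
\[
\trip{r_0}\le C\delta^s\|f\|_s,\qquad|\langle r_0,p\rangle|\le C\delta^{1+s}\|f\|_s\|p\|_B .
\]
The difference $r-r_0$ vanishes in $\Omega\setminus\Omega_{2\delta}$ and has $L^2$ norm at most $C\eta$. By Lemma \ref{lem:energy}(c), $|\langle r-r_0,p\rangle|\le C\eta\|p\|_{\Omega_{2\delta}}\le C\delta\eta\|p\|_B$. This proves \eqref{eq:weak}.

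The second equation in \eqref{eq:err} gives $-2\te=(\delta^{-2}\Rb*e+\rho)/\wbb$. Insert this in the first equation and test with $e$:
\[
\|e\|_B^2=\langle r,e\rangle-\langle\rho/\wbb,\Rb*e\rangle_\Gamma\le C\big(\delta\eta+\delta^{3/2}\|\rho\|_\Gamma\big)\|e\|_B .
\]
Hence $\|e\|_B\le C\delta\eta$, and $\|\te\|_\Gamma\le C(\delta^{-1/2}\|e\|_B+\delta\|\rho\|_\Gamma)\le C\delta^{1/2}\eta$. Finally, the first equation can be written as
\[
e=w_\delta^{-1}R_\delta*e+\delta^2w_\delta^{-1}(2\Rb\sg\te+r).
\]
By Lemma \ref{lem:energy}, \eqref{eq:schur} and \eqref{eq:bv}, we get $\|e\|_1\le C(\|e\|_B+\delta^{1/2}\|\te\|_\Gamma+\delta\trip{r})\le C\delta\eta$.
\end{proof}

\subsection{Truncation error}

For any $p\in H^2(\Omega)$ define
\begin{align*}
r[p]&=\Ld p-2\Rb\sg(\n\cdot\nabla p)+\Rb*\Delta p&&\text{in }\Omega,\\
\bar r[p]&=\delta^{-2}(\bar w_\delta p-\Rb*p)-2\nabla p\cdot(\Rbb\sg\n)+\Rbb*\Delta p&&\text{on }\Gamma .
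\end{align*}
The errors of model \eqref{eq:model} solve \eqref{eq:err} with the right-hand sides
\[
\rin=r[u],\qquad\rbd=-\delta^{-2}\Rb*u-2\wbb v-\Rbb*f .
\]
By \eqref{eq:exact}, $\rin=Z_\delta*f$ in $\Omega\setminus\Omega_{2\delta}$. So Proposition \ref{prop:stab} applies with $Y_1=Z_1$. On $\Gamma$ we have $\nabla u=v\n$ and $|1-\n(\x)\cdot\n(\y)|\le C|\x-\y|^2$. Therefore
\begin{equation}\label{eq:rbd}
|\rbd-\bar r[u]|\le C\delta|v| .
\end{equation}

\begin{lemma}\label{lem:local}
For every $p\in H^2(\Omega)$ and every patch,
\begin{equation}\label{eq:local}
\trip{r[p]}_{O_i}+\delta^{1/2}\|\bar r[p]\|_{O_i\cap\Gamma}\le C\sum_{j=0}^2\delta^{j-2}\|\nabla^jp\|_{D_i}.
\end{equation}
If $P$ is a polynomial of degree at most two, then $r[P]=M:\nabla^2P$ and $\bar r[P]=-\bar M:\nabla^2P$. Here
\[
M(\x)=\int_\Gamma\Rb(\x-\y)\,\n(\y)\otimes(\x-\y)\dd S_\y ,
\]
and $\bar M$ is the same integral with $\Rbb$ in place of $\Rb$.
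\end{lemma}

\begin{proof}
On $O_i$, both $r[p]$ and $\bar r[p]$ depend only on $p|_{D_i}$. Estimate \eqref{eq:local} follows term by term from \eqref{eq:schur}, \eqref{eq:bv} and Proposition \ref{prop:patch}(a), applied to $p$ and $\nabla p$.

For a quadratic polynomial, $P(\x)-P(\y)=\frac12(\x-\y)\cdot(\nabla P(\x)+\nabla P(\y))$. By \eqref{eq:grad} and the divergence theorem,
\begin{align*}
\Ld P(\x)&=\int_\Omega\nabla_\y\big[\Rb(\x-\y)\big]\cdot(\nabla P(\x)+\nabla P(\y))\dd\y\\
&=\int_\Gamma\Rb(\x-\y)\,\n(\y)\cdot(\nabla P(\x)+\nabla P(\y))\dd S_\y-(\Rb*\Delta P)(\x).
\end{align*}
Since $\nabla P(\x)-\nabla P(\y)=\nabla^2P\,(\x-\y)$, this gives the formula for $r[P]$. The same computation with $(\Rb,\Rbb)$ in place of $(R_\delta,\Rb)$ gives the formula for $\bar r[P]$.
\end{proof}

In particular, $r[\cdot]$ and $\bar r[\cdot]$ vanish on affine functions. On each patch with $O_i$ meeting $\overline{\Omega_{2\delta}}$, apply \eqref{eq:local} to $u-P$, where $P$ is given by Proposition \ref{prop:patch}(b) with $l=2$. Summing squares and using \eqref{eq:rbd}, we obtain
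\begin{equation}\label{eq:cons}
\trip{\rin}_{\Omega_{2\delta}}+\delta^{1/2}\|\rbd\|_\Gamma\le C\|\nabla^2u\|_{\Omega_{7\delta}}+C\delta^{3/2}\|f\| .
\end{equation}

\subsection{$H^1$ estimate}

The $H^3$ regularity theorem is not available for a $C^2$ boundary. The following estimate replaces it.

\begin{proposition}\label{prop:layer}
Let $s$ and $\theta$ be as in Theorem \ref{thm:conv}. For small $t>0$, $\|\nabla^2u\|_{\Omega_t}\le Ct^\theta\|f\|_s$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:layer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}, part 1]
Put $\Lambda=\delta^\theta\|f\|_s$. By \eqref{eq:cons}, Proposition \ref{prop:layer} and the bound $|f|\le C|\nabla^2u|$,
\begin{equation}\label{eq:Lambda}
\trip{\rin}_{\Omega_{2\delta}}+\delta^{1/2}\|\rbd\|_\Gamma+\|f\|_{\Omega_{4\delta}}\le C\Lambda .
\end{equation}
If $\Rbb*f$ is dropped from the model, it is added to $\rbd$. Then \eqref{eq:Lambda} remains true, because $\delta^{1/2}\|\Rbb*f\|_\Gamma\le C\|f\|_{\Omega_{2\delta}}$. In both cases Proposition \ref{prop:stab} gives
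\begin{equation}\label{eq:h1}
\|e\|_B+\|e\|_1+\delta^{1/2}\|\te\|_\Gamma\le C\delta\Lambda .
\end{equation}
This proves the bounds for $\|e\|_1$ and $\|\te\|_\Gamma$.
\end{proof}

\subsection{$L^2$ estimate}

We use the Aubin--Nitsche argument with the local dual problem, as is done for other nonlocal models in \cite{HST}.

\begin{proof}[Proof of Theorem \ref{thm:conv}, part 2]
Let $\psi\in H^2(\Omega)\cap H_0^1(\Omega)$ solve $-\Delta\psi=e$, and let $\zeta=\partial\psi/\partial\n$. Elliptic regularity and \eqref{eq:strip} give
\begin{equation}\label{eq:psi}
\|\psi\|_2+\|\zeta\|_\Gamma+\delta^{-3/2}\|\psi\|_{\Omega_{4\delta}}\le C\|e\| .
\end{equation}
Let $\rin^\psi$ and $\rbd^\psi$ be the truncation errors of $\psi$, so that
\[
\Ld\psi-2\Rb\sg\zeta=\Rb*e+\rin^\psi,\qquad-\delta^{-2}\Rb*\psi-2\wbb\zeta=\Rbb*e+\rbd^\psi .
\]
Test these equations with $(e,2\delta^2\te)$ and add. Test the error equations \eqref{eq:err} with $(\psi,2\delta^2\zeta)$ and add. The two left-hand sides agree by symmetry. Hence
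\begin{equation}\label{eq:dual}
\langle\Rb*e,e\rangle=\langle\rin,\psi\rangle+2\delta^2\langle\rbd,\zeta\rangle_\Gamma-\langle\rin^\psi,e\rangle-2\delta^2\langle\Rbb*e+\rbd^\psi,\te\rangle_\Gamma .
\end{equation}

We claim that each term on the right is at most $C\delta^{3/2}\Lambda\|e\|$. For the second term this follows from \eqref{eq:Lambda} and \eqref{eq:psi}. Applying \eqref{eq:Lambda} and \eqref{eq:weak} to $\psi$ with $s=0$, we get
\[
|\langle\rin^\psi,e\rangle|\le C\delta\|e\|\,\|e\|_B,\qquad\|\Rbb*e+\rbd^\psi\|_\Gamma\le C\delta^{-1/2}\|e\| .
\]
By \eqref{eq:h1}, the third and fourth terms are thus at most $C\delta^2\Lambda\|e\|$.

For the first term, write
\[
\langle\rin,\psi\rangle=\langle\rin-Z_\delta*f,\psi\rangle_{\Omega_{2\delta}}+\langle f,Z_\delta*\psi\rangle_{\Omega_{2\delta}}+\langle f,Z_\delta*\psi\rangle_{\Omega\setminus\Omega_{2\delta}} .
\]
By \eqref{eq:Lambda} and \eqref{eq:psi}, the first two pieces are at most $C\Lambda\|\psi\|_{\Omega_{4\delta}}\le C\delta^{3/2}\Lambda\|e\|$. In the last piece, $\psi$ may be replaced by an extension in $H^2(\R^n)$. Lemma \ref{lem:fourier}(c) then bounds this piece by $C\delta^2\|f\|\,\|\psi\|_2$. Since $\theta\le\frac12$, the claim follows.

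By Lemma \ref{lem:energy}(b), $\|\Rb*e-\bar w_\delta e\|\le C\delta\|e\|_B\le C\delta^2\Lambda$. So the left-hand side of \eqref{eq:dual} is at least $c\|e\|^2-C\delta^2\Lambda\|e\|$. We conclude that $\|e\|\le C\delta^{3/2}\Lambda$.
\end{proof}

\section{Sharpness (Theorem \ref{thm:sharp})}\label{sec:sharp}

We first find the leading term of the truncation error. Put $\tau=d(\x)/\delta$, and fix a field $\N\in C^1(\overline\Omega)$ equal to $-\nabla d=\n\circ\pi$ near $\Gamma$. We write $h=O_1(\varepsilon)$ if $|h|+\delta|\nabla h|\le C\varepsilon$ almost everywhere in $\Omega_{2\delta}$. In that case $\trip{hp}_{\Omega_{2\delta}}\le C\varepsilon\trip{p}_{\Omega_{2\delta}}$.

\begin{lemma}\label{lem:flat}
We have $|\bar M|\le C\delta$ on $\Gamma$, and
\[
M=-\tau\sigma(\tau)\,\N\otimes\N+O_1(\delta),\qquad\delta\,\Rb\sg1=\sigma(\tau)+O_1(\delta).
\]
If $\Gamma$ is $C^3$, then $|\kappa_\delta-\kappa|\le C\delta$ on $\Gamma$.
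\end{lemma}

\begin{proof}
See Appendix \ref{app:flat}.
\end{proof}

For $u\in H^3(\Omega)$, let $G=\N\cdot(\nabla^2u)\N\in H^1(\Omega)$. Its trace is $g=\partial^2u/\partial\n^2$.

\begin{proposition}\label{prop:lead}
If $u\in H^3(\Omega)$, then
\[
\trip{\rin+\tau\sigma(\tau)G}_{\Omega_{2\delta}}+\delta^{1/2}\|\rbd\|_\Gamma\le C\delta\|u\|_3 .
\]
\end{proposition}

\begin{proof}
On each patch, take $P$ from Proposition \ref{prop:patch}(b) with $l=3$. By \eqref{eq:local},
\[
\trip{r[u-P]}_{O_i}+\delta^{1/2}\|\bar r[u-P]\|_{O_i\cap\Gamma}+\trip{\nabla^2(u-P)}_{D_i}\le C\delta\|\nabla^3u\|_{D_i}.
\]
By Lemmas \ref{lem:local} and \ref{lem:flat},
\[
\trip{r[P]+\tau\sigma(\tau)\N\cdot(\nabla^2P)\N}_{O_i\cap\Omega_{2\delta}}+\delta^{1/2}\|\bar r[P]\|_{O_i\cap\Gamma}\le C\delta\|\nabla^2P\|_{D_i}\le C\delta\|u\|_{H^3(D_i)}.
\]
Add these bounds, sum their squares over $i$, and use \eqref{eq:rbd}.
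\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $a=\|g\|_\Gamma$ and $\beta=\delta^{1/2}\|u\|_3$. By \eqref{eq:strip}, $\trip{G}_{\Omega_{2\delta}}\le C\delta^{1/2}(a+\beta)$. Propositions \ref{prop:lead} and \ref{prop:stab}, with $s=1$, give the upper bounds:
\[
\|e\|_1+\delta^{1/2}\|\te\|_\Gamma\le C\delta^{3/2}(a+\beta).
\]

The lower bounds read $X\ge\delta^{3/2}(ca-C\beta)$. They are trivial for $a\le\beta$ if we take $C\ge c$. So we assume $\beta<a$, and then
\begin{equation}\label{eq:upper}
\|e\|_1+\delta^{1/2}\|\te\|_\Gamma\le C\delta^{3/2}a .
\end{equation}
Fix a compactly supported Lipschitz function $\chi$ on $[0,\infty)$, and let $\phi=\chi(\tau)G$. Constants written $C_\chi$ may depend on $\chi$. By Proposition \ref{prop:lead}, \eqref{eq:weak} and \eqref{eq:strip},
\[
\|\rin+\tau\sigma(\tau)\,g\circ\pi\|+\|\phi-\chi(\tau)\,g\circ\pi\|\le C_\chi\delta^{1/2}\beta .
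\]
We integrate in the coordinates $(\pi,d)$ and use $\delta a\le C\beta$ to get
\begin{equation}\label{eq:t1}
\Big|\langle\rin,\phi\rangle+\delta a^2\int_0^2\tau\sigma\chi\dd\tau\Big|\le C_\chi\delta a\beta .
\end{equation}
Since $\nabla\phi=\delta^{-1}\chi'(\tau)G\nabla d+\chi(\tau)\nabla G$, we obtain in the same way
\begin{equation}\label{eq:t2}
\delta^{1/2}\|\nabla\phi\|\le Ca\|\chi'\|_{L^2(0,\infty)}+C_\chi\beta .
\end{equation}

For $\x\in\Gamma$, the surface $\Gamma$ lies within $O(\delta^2)$ of its tangent plane in the ball $B(\x,2\delta)$. Hence $(\Rb*\chi(\tau))(\x)$ differs from $\int_0^2\sigma\chi\dd\tau$ by at most $C_\chi\delta$. Subtracting a constant on each patch and using Proposition \ref{prop:patch}(a),(b), we also have
\[
\Big\|\int_\Omega\Rb(\cdot-\y)\,|G(\y)-g(\cdot)|\dd\y\Big\|_\Gamma\le C\delta^{1/2}\|\nabla G\|\le C\beta .
\]
Therefore
\begin{equation}\label{eq:t3}
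\Big\|\Rb*\phi-g\int_0^2\sigma\chi\dd\tau\Big\|_\Gamma\le C_\chi\beta .
\end{equation}

Testing the first error equation with $\phi$ gives $\langle\rin,\phi\rangle=\langle\Ld e,\phi\rangle-2\langle\te,\Rb*\phi\rangle_\Gamma$. By Lemma \ref{lem:energy}(a), $|\langle\Ld e,\phi\rangle|\le C\|\nabla e\|\,\|\nabla\phi\|$. Insert \eqref{eq:t1}--\eqref{eq:t3}, use \eqref{eq:upper} in the terms containing $\beta$, and multiply by $\delta^{1/2}/a$. The result is
\begin{equation}\label{eq:key}
\delta^{3/2}a\,\Big|\int_0^2\tau\sigma\chi\dd\tau\Big|\le C\|\chi'\|_{L^2(0,\infty)}\|\nabla e\|+2\Big|\int_0^2\sigma\chi\dd\tau\Big|\,\delta^{1/2}\|\te\|_\Gamma+C_\chi\delta^{3/2}\beta .
\end{equation}

We make two choices of $\chi$, both depending only on $\Omega$ and $R$. First let $\chi=\tau-\tau_0$ on $[0,2]$, where $\tau_0=\int_0^2\tau\sigma/\int_0^2\sigma$. Then $\int_0^2\sigma\chi=0$ and $\int_0^2\tau\sigma\chi=\int_0^2(\tau-\tau_0)^2\sigma>0$. So \eqref{eq:key} gives the lower bound for $\|e\|_1$.

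Next let $\chi=1$ on $[0,2]$, and let it decrease linearly to zero on $[2,2+L]$. Then $\|\chi'\|_{L^2(0,\infty)}=L^{-1/2}$. By \eqref{eq:upper}, for a large fixed $L$ the first term on the right of \eqref{eq:key} is at most half of the left-hand side. This gives the lower bound for $\delta^{1/2}\|\te\|_\Gamma$.

Finally, suppose that $f$ is not harmonic, and choose $\phi\in C_c^\infty(\Omega)$ with $\langle f,\Delta\phi\rangle\ne0$. For small $\delta$, the first error equation and Lemma \ref{lem:fourier}(c) give
\[
\langle e,\Ld\phi\rangle=\langle f,Z_\delta*\phi\rangle=-m'\delta^2\langle f,\Delta\phi\rangle+O(\delta^4).
\]
The function $\Ld\phi=-\Phi_\delta*\Delta\phi$ stays bounded in $L^2$. Hence $\liminf_{\delta\to0}\delta^{-2}\|e\|>0$.
\end{proof}

\section{Second order model (Theorem \ref{thm:second})}\label{sec:second}

In this section $\Gamma$ is $C^3$. Then $d$ is $C^3$ near $\Gamma$, and $\operatorname{div}\N$ is a $C^1$ extension of $\kappa$, which we also call $\kappa$. By Lemma \ref{lem:flat}, $\kappa_\delta(\y)=\kappa(\x)+O(\delta)$ when $|\x-\y|\le2\delta$. Thus $V_\delta-\kappa\,(\Rb\sg1)=O_1(1)$, and
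\begin{equation}\label{eq:V}
V_\delta=\delta^{-1}\sigma(\tau)\kappa+O_1(1)\ \text{ in }\Omega_{2\delta},\qquad V_\delta=0\ \text{ in }\Omega\setminus\Omega_{2\delta}.
\end{equation}

\begin{proposition}\label{prop:cancel}
Let $f\in H^1(\Omega)$ and $r'=\rin+V_\delta u-J_\delta*f$. Then $\trip{r'}_{\Omega_{2\delta}}\le C\delta\|u\|_3$.
\end{proposition}

\begin{proof}
Write $p\approx q$ if $\trip{p-q}_{\Omega_{2\delta}}\le C\delta\|u\|_3$. Proposition \ref{prop:lead} says that $\rin\approx-\tau\sigma G$.

By \eqref{eq:grad}, $J_\delta=\operatorname{div}(\z\Rb)$. Hence $J_\delta*1=-\operatorname{tr}M=\tau\sigma+O_1(\delta)$. Subtracting a constant from $f$ on each patch, and using \eqref{eq:bv} and Proposition \ref{prop:patch}(b), we get $J_\delta*f\approx(J_\delta*1)f\approx\tau\sigma f$.

By \eqref{eq:strip}, a function $h\in H^1$ with zero trace satisfies
\begin{equation}\label{eq:zero}
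\trip{h}_{\Omega_{2\delta}}\le C\delta\|\nabla h\|_{\Omega_{2\delta}} .
\end{equation}
With $h=u$, this and \eqref{eq:V} give $V_\delta u\approx\delta^{-1}\sigma\kappa u$. The function $h=u+d\,\N\cdot\nabla u$ is of class $H^2$ near $\Gamma$, and both $h$ and $\nabla h$ have zero trace. Applying \eqref{eq:zero} twice gives $\trip{h}_{\Omega_{2\delta}}\le C\delta^2\|u\|_3$. So $V_\delta u\approx-\tau\sigma\kappa\,\N\cdot\nabla u$.

Altogether, $r'\approx-\tau\sigma\,(G+\kappa\,\N\cdot\nabla u+f)$. The bracket has zero trace by \eqref{eq:unn}, so $r'\approx0$ by \eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Elimination of $v_\delta$ gives the bounded symmetric form whose quadratic form is $\|p\|_B^2+\langle V_\delta p,p\rangle$. By \eqref{eq:V} and Lemma \ref{lem:energy}(c), $|\langle V_\delta p,p\rangle|\le C\delta\|p\|_B^2$. So the form is uniformly coercive for small $\delta$, and there is a unique solution. The first equation shows that $(w_\delta+\delta^2V_\delta)u_\delta\in H^1(\Omega)$. The factor is Lipschitz and bounded below, so $u_\delta\in H^1(\Omega)$.

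The errors solve \eqref{eq:err} with $r=r'-V_\delta e$ and $\rho=\rbd$. In $\Omega\setminus\Omega_{2\delta}$ we have $r=(Z_\delta-J_\delta)*f$. The kernel $J_1$ is even, has mean zero and has bounded variation. So $Y_1=Z_1-J_1$ satisfies the hypothesis of Proposition \ref{prop:stab}. Moreover,
\[
\trip{V_\delta e}_{\Omega_{2\delta}}\le C\delta^{-1}\trip{e}_{\Omega_{2\delta}}\le C(\|e\|_B+\|e\|_1).
\]
Propositions \ref{prop:stab}, \ref{prop:lead} and \ref{prop:cancel} now give
\[
\|e\|_B+\|e\|_1+\delta^{1/2}\|\te\|_\Gamma\le C\delta^2\|u\|_3+C\delta(\|e\|_B+\|e\|_1).
\]
We absorb the last term and use $\|u\|_3\le C\|f\|_1$.
\end{proof}

\section{Models of arbitrary order (Theorem \ref{thm:high})}\label{sec:high}

\subsection{Well-posedness}

Equip $L^2(\Gamma)$ with the inner product $(q,q')_\omega=\int_\Gamma\omega_\delta qq'\dd S$. Then $(q,q)_\omega$ is comparable to $\delta^{-1}\|q\|_\Gamma^2$. The operator $A_\delta$ is self-adjoint for this inner product, and
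\begin{align*}
(A_\delta q,q)_\omega&=\frac12\int_\Gamma\int_\Gamma\Psi_\delta(\x-\y)(q(\x)-q(\y))^2\dd S_\x\dd S_\y\ge0,\\
(q-A_\delta q,q)_\omega&=\langle\Psi_\delta\sg q,q\rangle_\Gamma=(2\pi)^{-n}\int_{\R^n}\hat\Psi_\delta\,|\widehat{q\dd S}|^2\dd\xi\ge0 .
\end{align*}
Thus $0\le A_\delta\le I$, and consequently $I\le Q_k\le kI$. Eliminating $v_\delta$ in \eqref{eq:modelk} gives the bilinear form
\[
\delta^{-2}\langle p-R_\delta*p,\phi\rangle+\delta^{-2}\big(Q_k\,\omega_\delta^{-1}\Phi_\delta*p,\ \omega_\delta^{-1}\Phi_\delta*\phi\big)_\omega .
\]
It is symmetric and bounded on $L^2(\Omega)$. For $\phi=p$ it is at least $\E_0(p)\ge c\|p\|^2$, by Lemma \ref{lem:fourier}(a). The Lax--Milgram theorem gives a unique solution.

\subsection{Convergence}

\begin{proposition}\label{prop:stabk}
For $f\in L^2(\Omega)$, the errors of \eqref{eq:modelk} satisfy
\[
\|e\|_1+\delta^{1/2}\|\te\|_\Gamma\le C\delta^{1/2}\|A_\delta^kv\|_\Gamma .
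\]
\end{proposition}

\begin{proof}
The second identity in \eqref{eq:exact} says that $(I-A_\delta)v+\omega_\delta^{-1}(\delta^{-2}\Phi_\delta*u+\Psi_\delta*f)=0$. Apply $Q_k$, and note that $Q_k(I-A_\delta)=I-A_\delta^k$. Subtracting \eqref{eq:modelk}, we find
\begin{equation}\label{eq:errk}
e=R_\delta*e+\delta^2\Phi_\delta\sg\te\ \text{ in }\Omega,\qquad\Phi_\delta*e=\delta^2\omega_\delta Q_k^{-1}(A_\delta^kv-\te)\ \text{ on }\Gamma .
\end{equation}
Test the first equation with $\delta^{-2}e$ and insert the second:
\[
\E_0(e)+\delta^2(Q_k^{-1}\te,\te)_\omega=\delta^2(Q_k^{-1}A_\delta^kv,\te)_\omega .
\]
Since $k^{-1}I\le Q_k^{-1}\le I$, it follows that
\begin{equation}\label{eq:enk}
\E_0(e)+\delta\|\te\|_\Gamma^2\le C\delta\|A_\delta^kv\|_\Gamma^2 .
\end{equation}
By Lemma \ref{lem:fourier}(b), $\delta^2|\xi|^2\hat\Phi_\delta^2\le C\hat\Phi_\delta$. Plancherel's theorem and \eqref{eq:schur} then give
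\[
\delta^2\|\nabla(\Phi_\delta\sg\te)\|^2\le C\langle\Phi_\delta\sg\te,\te\rangle_\Gamma\le C\delta^{-1}\|\te\|_\Gamma^2 .
\]
With the first equation in \eqref{eq:errk} and Lemma \ref{lem:fourier}(a), we get $\|e\|_1\le C\E_0(e)^{1/2}+C\delta^{1/2}\|\te\|_\Gamma$. Now apply \eqref{eq:enk}.
\end{proof}

\begin{lemma}\label{lem:A}
If $\Gamma$ is $C^\infty$, then $\|A_\delta q\|_{H^j(\Gamma)}\le C\delta^2\|q\|_{H^{j+2}(\Gamma)}$ for every integer $j\ge0$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Since $0\le A_\delta\le I$, we have $\|A_\delta^kq\|_\Gamma\le C\|q\|_\Gamma$. Proposition \ref{prop:stabk} and the bound $\|u\|_2\le C\|f\|$ give $\|u_\delta\|_1+\|v_\delta\|_\Gamma\le C\|f\|$.

Let $\Gamma$ be $C^\infty$. Applying Lemma \ref{lem:A} $k$ times gives $\|A_\delta^kq\|_\Gamma\le C\delta^{2k}\|q\|_{H^{2k}(\Gamma)}$. By interpolation,
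\[
\|A_\delta^kq\|_\Gamma\le C\delta^t\|q\|_{H^t(\Gamma)},\qquad0\le t\le2k .
\]
Take $q=v$ and $t=s+\frac12$. The theorem follows from Proposition \ref{prop:stabk} and the bound $\|v\|_{H^{s+1/2}(\Gamma)}\le C\|f\|_s$.
\end{proof}

\begin{remark}
The formal limit $k=\infty$ is the system \eqref{eq:exact}, which has no modeling error. Its only solution in $L^2(\Omega)\times L^2(\Gamma)$ is $(u,v)$. Indeed, a solution $(p,q)$ of the homogeneous system satisfies $\E_0(p)+\delta^2\langle\Psi_\delta\sg q,q\rangle_\Gamma=0$, and so $p=q=0$ by Lemma \ref{lem:fourier}. In this limit, the normal derivative is no longer given by an explicit formula.
\end{remark}

\section{Laplacian spectra}\label{sec:spectra}

Let $Tf=u$ be the solution operator of \eqref{eq:poisson}. Let $T_\delta f=u_\delta$ be that of \eqref{eq:model} with $\Rbb*f$ replaced by $0$. Their nonzero eigenvalues are the reciprocals of the local and nonlocal Dirichlet eigenvalues. First order convergence of eigenvalues and eigenfunctions was proved in \cite{WS}. Theorem \ref{thm:conv} improves both rates.

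\begin{corollary}
Let $\mu$ be an eigenvalue of $T$ of multiplicity $l$, and let $\Pi$ be the $L^2$-orthogonal projection onto its eigenspace. Let $\gamma$ be half the distance from $\mu$ to the rest of the spectrum. For small $\delta$, the operator $T_\delta$ has exactly $l$ eigenvalues $\mu_\delta$ with $|\mu_\delta-\mu|<\gamma$, counted with algebraic multiplicity. For each of them and each corresponding eigenfunction with $\|\phi_\delta\|=1$,
\[
|\mu_\delta-\mu|+\|\phi_\delta-\Pi\phi_\delta\|\le C_\mu\delta^2,\qquad\|\phi_\delta-\Pi\phi_\delta\|_1\le C_\mu\delta^{3/2}.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:conv} with $s=0$, $T_\delta\to T$ in the operator norm from $L^2$ to $H^1$. This gives the count of eigenvalues \cite[Chapter IV, \S3.5]{Kato}. It also gives $\|\phi_\delta\|_1=|\mu_\delta|^{-1}\|T_\delta\phi_\delta\|_1\le C_\mu$.

By Theorem \ref{thm:conv} with $s=1$, the function $h=(T-\mu_\delta)\phi_\delta=(T-T_\delta)\phi_\delta$ satisfies $\|h\|\le C_\mu\delta^2$ and $\|h\|_1\le C_\mu\delta^{3/2}$. Put $\phi^\perp=\phi_\delta-\Pi\phi_\delta$. Since $T$ is self-adjoint on $L^2(\Omega)$, we have $|\mu_\delta-\mu|\le\|h\|$ and $\gamma\|\phi^\perp\|\le\|h\|$. The $H^1$ bound follows from the identity $\mu_\delta\phi^\perp=T\phi^\perp-(I-\Pi)h$.
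\end{proof}

\section{Conclusion}\label{sec:concl}

The model of Wang and Shi converges with order $3/2$ in $H^1$, order $1$ for the normal derivative and order $2$ in $L^2$, and these orders are optimal. Second order in $H^1$ can be reached with bounded kernels and no geometric input. With weakly singular coupling kernels, every order can be reached, while the horizon stays constant and the model stays symmetric and coercive. We have treated Euclidean domains and homogeneous boundary data. Nonhomogeneous data reduce to this case by subtracting a sufficiently regular extension. We leave open the extension to manifolds, and whether orders above two in $H^1$ are possible with fixed bounded kernel profiles.

\appendix
\begin{center}{\Large\bf Appendices}\end{center}

\section{Proof of Proposition \ref{prop:patch}}\label{app:patch}

Take a maximal $\delta$-separated set $\{\x_i\}\subset\overline\Omega$, and put $O_i=\overline\Omega\cap B(\x_i,\delta)$. If $d(\x_i)\ge3\delta$, let $D_i=B(\x_i,3\delta)$. Otherwise, choose orthonormal coordinates centered at $\pi(\x_i)$ in which $\Omega$ is locally $\{y_n>\varphi(\y')\}$, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Then let
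\[
D_i=\{|\y'|_\infty<3\delta,\ \varphi(\y')<y_n<\varphi(\y')+7\delta\}.
\]
The geometric properties are immediate, since $\varphi=O(\delta^2)$ on the base of $D_i$.

Each $D_i$ is the image of a cube of side $\delta$ under a bi-Lipschitz map with uniform constants. The trace and Poincar\'e inequalities of the cube therefore transfer to $D_i$. This gives (a). For (b), choose $P$ so that all derivatives of $p-P$ of order less than $l$ have mean zero on $D_i$, and apply Poincar\'e's inequality repeatedly.

For (c), divide the cube into a fixed number of congruent subcubes. Choose them so small that the image $U$ of any two adjacent subcubes has diameter at most $\delta$. Then $R_\delta(\x-\y)\ge c\delta^{-n}$ on $U\times U$. If $p_U$ is the mean of $p$ on $U$, we get
\[
\|p-p_U\|_U^2=\frac1{2|U|}\int_U\int_U(p(\x)-p(\y))^2\dd\x\dd\y\le C\int_U\int_UR_\delta(\x-\y)(p(\x)-p(\y))^2\dd\x\dd\y .
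\]
If $U$ and $U'$ share a subcube, then $\delta^n|p_U-p_{U'}|^2\le C(\|p-p_U\|_U^2+\|p-p_{U'}\|_{U'}^2)$. Any two such sets are joined by a chain of bounded length, and (c) follows. \qed

\section{Proof of Proposition \ref{prop:layer}}\label{app:layer}

We first show that, for $f\in H^1(\R^n)$,
\begin{equation}\label{eq:mult}
\|\nabla^2u\|_{\Omega_t}^2\le Ct\,\Theta,\qquad\Theta=\|f\|_{L^2(\R^n)}\|f\|_{H^1(\R^n)} .
\end{equation}
By density we may assume that $f\in C_c^\infty(\R^n)$.

\emph{Step 1: smooth domains.} Write $\Omega=\{\varrho>0\}$, where $\varrho\in C^2(\R^n)$ is the signed distance near $\Gamma$, is negative outside $\overline\Omega$ and is constant near infinity. By mollification, choose smooth $\varrho_j<\varrho$ with $\varrho_j\to\varrho$ in $C^2$. For some $t_0>0$ and all large $j$, we have $|\nabla\varrho_j|\ge\frac12$ on $\{|\varrho_j|\le t_0\}$. So $\Omega^j=\{\varrho_j>0\}\subset\Omega$ is smooth. Its outer normal extends to a smooth field $\N$ whose $C^1$ norm is bounded independently of $j$.

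Let $p=u^j$ be the solution of the Dirichlet problem on $\Omega^j$. It is smooth up to the boundary. The divergence theorem for $h^2\N$ gives the uniform trace inequality $\|h\|_{\partial\Omega^j}^2\le C\|h\|_{\Omega^j}\|h\|_{H^1(\Omega^j)}$. We combine it with the identity \cite[\S3.1]{Gr}
\[
\|\nabla^2p\|_{\Omega^j}^2=\|f\|_{\Omega^j}^2-\int_{\partial\Omega^j}\kappa\,|\nabla p|^2\dd S
\]
to get $\|p\|_{H^2(\Omega^j)}\le C\|f\|_{\Omega^j}$, uniformly in $j$.

\emph{Step 2: a Rellich identity.} Since $p=0$ on $\partial\Omega^j$, the tangential block of $\nabla^2p$ is bounded there by $C|\nabla p|$. The equation then gives $|\n\cdot(\nabla^2p)\n|\le|f|+C|\nabla p|$. To control the mixed entries, consider the field
\[
\mathbf X=\sum_{a,b=1}^nN_aN_b\big[(\nabla\partial_ap\cdot\nabla\partial_bp)\,\N-2(\N\cdot\nabla\partial_ap)\,\nabla\partial_bp\big].
\]
In $\operatorname{div}\mathbf X$, all third derivatives cancel except $\Delta\partial_bp=-\partial_bf$. Thus $|\operatorname{div}\mathbf X|\le C|\nabla^2p|(|\nabla^2p|+|\nabla f|)$. On the boundary,
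\[
\mathbf X\cdot\n=|(\nabla^2p)\n|^2-2(\n\cdot(\nabla^2p)\n)^2 .
\]
The divergence theorem and Step 1 give $\|\nabla^2p\|_{\partial\Omega^j}^2\le C\Theta$.

\emph{Step 3: from the boundary to the layer.} Let $U$ be the Newtonian potential of $f$, so that $-\Delta U=f$. Then $\nabla^2U$ and $f$ have the same norms in $L^2(\R^n)$ and in $H^1(\R^n)$. Hence $\|\nabla^2U\|_{\partial\Omega^j}^2+t^{-1}\|\nabla^2U\|_{\Omega_t}^2\le C\Theta$. The function $q=|\nabla^2(p-U)|^2$ is subharmonic, and its integrals over $\Omega^j$ and $\partial\Omega^j$ are at most $C\Theta$.

For $t\le t_0$, put $h=\int_0^{\varrho_j}(t-\lambda)_+\dd\lambda$ on $\Omega^j$. This function is nonnegative and of class $C^{1,1}$. On the boundary, $h=0$ and $|\nabla h|\le Ct$. In the interior, $-\Delta h\ge\frac14 1_{\{\varrho_j<t\}}-Ct$. Green's formula gives
\[
\int_{\Omega^j}q\,(-\Delta h)=-\int_{\Omega^j}h\,\Delta q-\int_{\partial\Omega^j}q\,\frac{\partial h}{\partial\n}\le Ct\,\Theta .
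\]
Therefore $\int_{\{0<\varrho_j<t\}}q\le Ct\Theta$.

Every compact subset of $\Omega$ lies in $\Omega^j$ for large $j$, and $u^j$ is the orthogonal projection of $u$ onto $H_0^1(\Omega^j)$ for the Dirichlet inner product. So $u^j\to u$ in $H_0^1(\Omega)$. Since $u^j-u$ is harmonic in $\Omega^j$, its second derivatives tend to zero locally uniformly. Fatou's lemma now proves \eqref{eq:mult}.

\emph{Step 4: fractional regularity.} The case $s=0$ is the $H^2$ estimate. For $s>0$, extend $f$ to $H^s(\R^n)$ and split it into dyadic frequency blocks $f_i$, $i\ge0$. They satisfy $\|f_i\|_{L^2}+2^{-i}\|f_i\|_{H^1}\le C2^{-is}\|f\|_s$. Apply the better of \eqref{eq:mult} and the $H^2$ estimate to each block. Since $s\ne\frac12$,
\[
\|\nabla^2u\|_{\Omega_t}\le C\|f\|_s\sum_{i\ge0}2^{-is}\min\big(1,(2^it)^{1/2}\big)\le Ct^\theta\|f\|_s .
\]
This proves the proposition. \qed

\section{Proof of Lemma \ref{lem:flat}}\label{app:flat}

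Fix $\x\in\overline{\Omega_{2\delta}}$, and use graph coordinates centered at $\pi(\x)$ as in Appendix \ref{app:patch}. Then $\x=(0,t)$ with $t=\delta\tau$, and $\N(\x)=-\mathbf e_n$. For $\y=(\y',\varphi(\y'))$ with $|\y'|\le2\delta$, we have $|\varphi|\le C|\y'|^2$ and
\[
\n(\y)\dd S_\y=(-\mathbf e_n+O(\delta))\dd\y',\quad\x-\y=(-\y',t)+O(\delta^2),\quad|\x-\y|^2=t^2+(1+O(\delta))|\y'|^2 .
\]
For $\tilde R\in\{R,\bar R,\bar{\bar R}\}$ it follows that
\begin{equation}\label{eq:flatk}
\int_{|\y'|\le2\delta}\big|\tilde R_\delta(\x-\y)-\tilde R_\delta(-\y',t)\big|\dd\y'\le C .
\end{equation}
Indeed, the integrand is $O(\delta^{1-n})$, except where the two arguments lie on different sides of the sphere of radius $2\delta$. There $|\y'|^2=(1+O(\delta))(4\delta^2-t^2)$. This exceptional set has measure $O(\delta^n)$, and on it the integrand is $O(\delta^{-n})$.

By \eqref{eq:grad} and \eqref{eq:flatk}, the values at $\x$ of
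\[
M,\qquad\delta\nabla M,\qquad\bar M,\qquad\delta\,\Rb\sg1,\qquad\delta^2\nabla(\Rb\sg1)
\]
change by $O(\delta)$ when $\Gamma$ is replaced by the plane $\{y_n=0\}$. For the plane, the terms odd in $\y'$ drop out. We obtain $\bar M=0$ on the plane, and above it
\[
M=-\frac{x_n}\delta\,\sigma\Big(\frac{x_n}\delta\Big)\,\mathbf e_n\otimes\mathbf e_n,\qquad\delta\,\Rb\sg1=\sigma\Big(\frac{x_n}\delta\Big).
\]
At the point $\x$, the functions $x_n$ and $d$ have the same value and the same gradient. Since $\nabla\N$ is bounded, the first three assertions follow.

Now let $\Gamma$ be $C^3$ and $\x=0\in\Gamma$. In principal directions, $\varphi=\frac12\sum_j\kappa_jy_j^2+O(|\y'|^3)$ with $\sum_j\kappa_j=\kappa(\x)$. The argument for \eqref{eq:flatk} gives
\[
\frac12-w_\delta(\x)=\int_{|\y'|\le2\delta}\int_0^{\varphi(\y')}R_\delta(\y',y_n)\dd y_n\dd\y'=\frac12\sum_j\kappa_j\int_{\R^{n-1}}y_j^2R_\delta(\y',0)\dd\y'+O(\delta^2).
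\]
By \eqref{eq:grad} and integration by parts, the last integral equals $2\delta\sigma(0)$. Hence $\kappa_\delta=\kappa+O(\delta)$. \qed

\section{Proof of Lemma \ref{lem:A}}\label{app:A}

We choose coordinates in which the kernel does not depend on the base point, so that it is never differentiated. By density we may assume that $q$ is smooth. Cover $\Gamma$ by finitely many sets $\mathbf Y(U)$, where $U\subset\R^{n-1}$ is a ball and $\mathbf Y$ is a smooth chart defined near $\overline U$. For $\alpha$ near $\overline U$ and small $h\in\R^{n-1}$, write
\[
\mathbf Y(\alpha+h)-\mathbf Y(\alpha)=Wh,\qquad W=\int_0^1D\mathbf Y(\alpha+th)\dd t,\qquad\z'=(W^{\mathsf T}W)^{1/2}h .
\]
Then $|\z'|=|\mathbf Y(\alpha+h)-\mathbf Y(\alpha)|$, and $\partial\z'/\partial h$ is invertible at $h=0$. By the inverse function theorem, $\alpha+h=\Xi(\alpha,\z')$ for a smooth map $\Xi$ with $\Xi(\alpha,0)=\alpha$. The surface measure becomes $\nu(\alpha,\z')\dd\z'$, where $\nu$ is smooth and positive. Identifying functions on $\Gamma$ with their expressions in the chart, we have
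\begin{gather*}
\omega_\delta(\alpha)=\int\Psi_\delta(\z',0)\,\nu(\alpha,\z')\dd\z',\qquad(\omega_\delta A_\delta q)(\alpha)=\int\Psi_\delta(\z',0)\,F(\alpha,\z')\dd\z',\\
F(\alpha,\z')=\big(q(\alpha)-q(\Xi(\alpha,\z'))\big)\,\nu(\alpha,\z').
\end{gather*}

The first formula shows that each derivative of $\delta\omega_\delta$ is bounded independently of $\delta$. Since $\delta\omega_\delta\ge c$, the same holds for $(\delta\omega_\delta)^{-1}$.

For $|\z'|\le2\delta_0$, the maps $\Xi(\cdot,\z')$ are diffeomorphisms close to the identity, with uniformly bounded derivatives. Hence $\|\nabla_{\z'}^2F(\cdot,\z')\|_{H^j(U)}\le C\|q\|_{H^{j+2}(\Gamma)}$. Expand $F$ in $\z'$ by Taylor's formula with integral remainder. The constant term is zero, and the linear term integrates to zero because $\Psi_\delta$ is even. Therefore
\[
\|\omega_\delta A_\delta q\|_{H^j(U)}\le C\|q\|_{H^{j+2}(\Gamma)}\int|\z'|^2\,\Psi_\delta(\z',0)\dd\z'\le C\delta\|q\|_{H^{j+2}(\Gamma)} .
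\]
Multiplying by $\omega_\delta^{-1}=\delta(\delta\omega_\delta)^{-1}$ and summing over the charts proves the lemma. \qed

\end{document}
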